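\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Quenched fronts along a linear parameter ramp:\\ existence and uniqueness by translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Goh, Kaper, and Scheel proved that the Painlev\'e-II equation with drift, $u''+cu'-xu-u^3=0$, has for every real $c$ a unique decreasing solution joining $\sqrt{-x}$ to $0$. We give a short proof that uses only calculus and the basic theory of initial value problems. Because the ramp is linear, translating a function adds a constant to its relative residual. Any positive guess with suitable tails therefore becomes a subsolution when moved far enough to the left, and a supersolution when moved far enough to the right. A single comparison lemma orders these barriers and also yields uniqueness and monotonicity. The argument is the same for all speeds.
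\end{abstract}

\section{Introduction}

In a directional quench, a moving heterogeneity destabilizes a homogeneous state, and a front behind it establishes a new one. A basic model with a gradual heterogeneity is the Allen--Cahn equation
\[
 u_t=u_{xx}+cu_x-\tanh(\eps x)u-u^3,\qquad 0<\eps\ll1,
\]
written in a frame that moves with the quenching speed $c$. Goh, Kaper, Scheel, and Vo \cite{gksv} showed that the front trails far behind the pitchfork bifurcation at $x=0$ when $0<c<2$, whereas it spills over into the stable region when $c=0$. The crossover occurs at speeds of order $\eps^{1/3}$. Measuring $u$ and $c$ in units of $\eps^{1/3}$, $x$ in units of $\eps^{-1/3}$, and $t$ in units of $\eps^{-2/3}$, one arrives in the formal limit $\eps\to0$ at
\begin{equation}\label{e:pde}
 u_t=\caN_c(u),\qquad \caN_c(u):=u_{xx}+cu_x-xu-u^3.
\end{equation}
Our purpose is to give a simple proof of the following result of Goh, Kaper, and Scheel \cite[Theorem 1.1]{gks}.

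\begin{theorem}[Existence and Uniqueness of Fronts]\label{t:1}
Let $c\in\R$. Exactly one monotonically decreasing stationary solution $u=u_*(\cdot\,;c)$ of \eqref{e:pde} satisfies
\begin{equation}\label{e:lim}
 \lim_{x\to-\infty}\left(u(x)-\sqrt{-x}\right)=0,\qquad \lim_{x\to+\infty}u(x)=0.
\end{equation}
Moreover, $\partial_xu_*(x;c)<0$ for all $x$.
\end{theorem}

We work in the following class of functions, whose members need not be monotone or solve any equation.

\begin{definition}
A \emph{profile} is a positive function $u\in C^2(\R)$ that satisfies \eqref{e:lim}.
\end{definition}

The proof gives some further information at almost no cost.

\begin{proposition}[Comparison Properties of Fronts]\label{p:1}
The following hold for the front $u_*$.
\begin{enumerate}
 \item[(A)] \emph{uniqueness without monotonicity:} it is the only nonnegative stationary solution of \eqref{e:pde} that satisfies \eqref{e:lim};
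 \item[(B)] \emph{enclosure by translates:} if $\phi$ is a profile and $|\caN_c(\phi)|\leq M\phi$ for a constant $M$, then $\phi(x+M)\leq u_*(x;c)\leq\phi(x-M)$ for all $x$;
 \item[(C)] \emph{ordering in $c$:} if $c_1<c_2$, then $u_*(x;c_2)<u_*(x;c_1)$ for all $x$.
\end{enumerate}
\end{proposition}

For $c=0$, the front is, up to scaling, the solution of the Painlev\'e-II equation that Hastings and McLeod \cite{hm} constructed by shooting. For general $c$, the only earlier proof that we know is the one in \cite{gks}. It describes invariant manifolds at $x=\pm\infty$, constructs fronts for $c\ll-1$ and $c\gg1$ by geometric singular perturbation theory, and continues them in $c$ using the spectrum of the linearization. None of these steps is needed here. The closing section of \cite{gks} mentions shooting, degree theory, and sub- and supersolutions as approaches worth exploring, and part (C) above also follows from \cite[Proposition 1.3(B)]{gks}.

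Our tools are classical. Comparing one positive solution with multiples of another is the standard route to uniqueness in sublinear problems \cite{kras}; see also \cite{bo}, and \cite[Remark 1]{sourdis} for multiples of the Hastings--McLeod solution as barriers. Comparing a solution with its own translates is the idea of the sliding method \cite{bn}. The construction of a solution between ordered barriers by truncation goes back to Scorza Dragoni; see \cite{dch}. Barriers have been used for related corner layer problems in \cite[Appendix B]{ks}, and comparison methods for forced KPP waves with a bounded growth rate in \cite{bf}. What we have not seen elsewhere is the choice of barriers in step (ii) below. It requires no estimate in the transition region, no case distinction in $c$, and no separate analysis of the limits \eqref{e:lim}. Our proof does not depend on any of the works cited.

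\paragraph{Outline of the proof.} We fix $c\in\R$ and proceed in four steps:
\begin{enumerate}
 \item[(i)] show that, among profiles, subsolutions lie below supersolutions;
 \item[(ii)] translate one profile to the left and to the right to obtain two barriers;
 \item[(iii)] find a solution between the barriers;
 \item[(iv)] apply (i) to two solutions to get uniqueness, and to a solution and its translates to get monotonicity.
\end{enumerate}
Steps (i) and (ii) occupy Sections \ref{s:comp} and \ref{s:bar}. Section \ref{s:ex} contains steps (iii) and (iv), and Section \ref{s:concl} comments on the scope of the method.

\section{Comparison of profiles}\label{s:comp}

We begin with step (i). The only maximum principle used in this article is the second derivative test:
\begin{equation}\label{e:max}
 z''+cz'\leq0\quad\text{at an interior maximum of a $C^2$ function $z$.}
\end{equation}

\begin{lemma}[Comparison]\label{l:comp}
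If $v$ and $w$ are profiles with $\caN_c(v)\geq0\geq\caN_c(w)$, then $v\leq w$.
\end{lemma}

\begin{proof}
Since $v/w\to1$ as $x\to-\infty$, the supremum
\[
 \lambda:=\sup_{x\leq0}\frac{v(x)}{w(x)}
\]
lies in $[1,\infty)$, and it is attained if $\lambda>1$. The function $z=v-\lambda w$ is nonpositive for $x\leq0$, tends to $0$ as $x\to+\infty$, and satisfies
\begin{equation}\label{e:z}
 z''+cz'\geq xz+v^3-\lambda w^3.
\end{equation}
If $z$ were positive somewhere, it would attain a positive maximum at some $x>0$. There, $xz>0$ and $v^3>\lambda^3w^3\geq\lambda w^3$, so that \eqref{e:z} would contradict \eqref{e:max}. Hence $z\leq0$ on $\R$.

If $\lambda>1$, then $z$ attains its maximum value $0$. At that point, the right side of \eqref{e:z} equals $(\lambda^3-\lambda)w^3>0$, again contradicting \eqref{e:max}. Hence $\lambda=1$, and $v\leq w$.
\end{proof}

\section{Barriers from a single profile}\label{s:bar}

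For step (ii), write $\tau_hu(x)=u(x+h)$. Translates of profiles are profiles, because $\sqrt{-x-h}-\sqrt{-x}\to0$ as $x\to-\infty$. Writing $-x=-(x+h)+h$ in the definition of $\caN_c$ gives
\begin{equation}\label{e:shift}
 \caN_c(\tau_hu)=\tau_h\bigl(\caN_c(u)+hu\bigr).
\end{equation}
(For solutions, the derivative of this identity at $h=0$ appears in the proof of \cite[Lemma 3.1]{gks}.) It therefore suffices to find one profile $\phi$ whose relative residual $\caN_c(\phi)/\phi$ is bounded.

\begin{lemma}[Ordered barriers]\label{l:bar}
There are profiles $v\leq w$ with $\caN_c(v)>0>\caN_c(w)$.
\end{lemma}

\begin{proof}
Let $\phi$ be any smooth positive function on $\R$ with
\begin{equation}\label{e:phi}
 \phi(x)=\sqrt{-x}\quad\text{for }x\leq-1,\qquad
 \phi(x)=\exp\left(-\tfrac23x^{3/2}-\tfrac c2x\right)\quad\text{for }x\geq1.
\end{equation}
This is a profile. Its logarithmic derivative $q=\phi'/\phi$ equals $1/(2x)$ for $x\leq-1$ and $-\sqrt x-c/2$ for $x\geq1$. Hence
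\[
 \frac{\caN_c(\phi)}{\phi}=q'+q^2+cq-x-\phi^2=
 \begin{cases}
  \dfrac{c}{2x}-\dfrac{1}{4x^2}, & x\leq-1,\\[2.5ex]
  -\dfrac{1}{2\sqrt x}-\dfrac{c^2}{4}-\phi^2, & x\geq1.
 \end{cases}
\]
This function is bounded on both half-lines and continuous on $\R$, so $|\caN_c(\phi)|<M\phi$ for some $M>0$. By \eqref{e:shift}, the profiles $v=\tau_M\phi$ and $w=\tau_{-M}\phi$ satisfy $\caN_c(v)>0>\caN_c(w)$. Lemma \ref{l:comp} gives $v\leq w$.
\end{proof}

\section{Existence, uniqueness, and monotonicity at a fixed speed}\label{s:ex}

Step (iii) is the classical principle that ordered barriers enclose a solution. We include a proof to keep the article self-contained.

\begin{lemma}[A solution between the barriers]\label{l:ex}
With $v,w$ as in Lemma \ref{l:bar}, there is a solution of $\caN_c(u)=0$ on $\R$ with $v\leq u\leq w$.
\end{lemma}

\begin{proof}
Let $P(x,u)$ be the point of $[v(x),w(x)]$ nearest to $u$, and consider the truncated equation
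\begin{equation}\label{e:trunc}
 u''+cu'=g(x,u):=xP(x,u)+P(x,u)^3.
\end{equation}
For $x$ in a compact interval and $u\in\R$, the function $g$ is continuous, bounded, and uniformly Lipschitz in $u$. Solutions of \eqref{e:trunc} therefore exist on all of $\R$ and depend continuously on their initial data. For $a<b$, variation of constants gives
\begin{equation}\label{e:voc}
 u(b)=u(a)+u'(a)\int_0^{b-a}\rme^{-cs}\,\rmd s+\mathrm{O}(1),
\end{equation}
where, for fixed $a$ and $b$, the last term is bounded uniformly over all solutions.

Fix an integer $n\geq1$ and prescribe $u(-n)=v(-n)$. By \eqref{e:voc} and the intermediate value theorem, some choice of $u'(-n)$ gives $u(n)=v(n)$. Call this solution $u_n$. If $z=u_n-w$ had a positive maximum on $[-n,n]$, it would occur at an interior point. There, $P(x,u_n)=w$ and so $z''+cz'=-\caN_c(w)>0$, contradicting \eqref{e:max}. Likewise, at a positive maximum of $z=v-u_n$ we would have $z''+cz'=\caN_c(v)>0$. Hence $v\leq u_n\leq w$ on $[-n,n]$.

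In particular, the sequences $u_n(0)$ and $u_n(1)$ are bounded, and by \eqref{e:voc} so is $u_n'(0)$. Along a subsequence, $(u_n(0),u_n'(0))$ converges, and then $u_n$ converges pointwise to the solution $u$ of \eqref{e:trunc} with the limiting data. Thus $v\leq u\leq w$ on $\R$, so that $P(x,u)=u$ and $\caN_c(u)=0$.
\end{proof}

Only step (iv) is left.

\begin{proof}[Proof of Theorem \ref{t:1}]
\emph{Existence.} Let $u_*$ be the solution from Lemma \ref{l:ex}. It lies between two profiles, so it is positive and satisfies \eqref{e:lim}.

\emph{Monotonicity.} For $h>0$, \eqref{e:shift} gives $\caN_c(\tau_hu_*)=h\,\tau_hu_*>0$. By Lemma \ref{l:comp}, $\tau_hu_*\leq u_*$, and hence $z=u_*'\leq0$. Differentiating the equation for $u_*$, we find
\[
 z''+cz'=(x+3u_*^2)z+u_*.
\]
A zero of $z$ would be a maximum at which the right side equals $u_*>0$, contradicting \eqref{e:max}. Thus $u_*'<0$.

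\emph{Uniqueness.} Let $u$ be a nonnegative stationary solution satisfying \eqref{e:lim}; this covers every nonincreasing one. If $u$ had a zero, then $u'$ would vanish there too, forcing $u\equiv0$, contrary to \eqref{e:lim}. So $u$ is a profile, and Lemma \ref{l:comp} gives both $u\leq u_*$ and $u_*\leq u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:1}]
We have just shown (A). For (B), \eqref{e:shift} gives $\caN_c(\tau_M\phi)\geq0\geq\caN_c(\tau_{-M}\phi)$, and Lemma \ref{l:comp} compares each translate with $u_*$. For (C), let $u_j=u_*(\cdot\,;c_j)$. Then $\caN_{c_2}(u_1)=(c_2-c_1)u_1'<0$, so $z=u_2-u_1\leq0$ by Lemma \ref{l:comp}. At a zero of $z$ we would have $z''+c_2z'=-\caN_{c_2}(u_1)>0$, which \eqref{e:max} excludes.
\end{proof}

\section{Conclusions}\label{s:concl}

\subsection{Summary of the argument}

Two features of \eqref{e:pde} account for Theorem \ref{t:1}. The growth rate $-x-u^2$ decreases in $u>0$ and is negative for $x>0$, which gives the comparison lemma. The ramp is linear, so a translation absorbs any bounded relative residual. Since translations also preserve the limits \eqref{e:lim}, the boundary conditions are built into the barriers. For example, Proposition \ref{p:1}(B), applied to the profile \eqref{e:phi}, gives $|u_*^2+x|\leq M$ for $x\leq-M-1$, as well as superexponential decay as $x\to+\infty$.

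\subsection{Discussion and further questions}

Besides Theorem \ref{t:1}, the article \cite{gks} contains a separate proposition on spectral stability, the derivative $\partial_cu_*$, the front position as $c\to\pm\infty$, and intersections of the front with $\sqrt{-x}$. Apart from the ordering in $c$, we have not reproved those statements. Proposition \ref{p:1}(B) suggests one way to approach the front position, since it turns a bound on the relative residual of an approximate front into a bound on its horizontal distance from the true one. It would be interesting to see how accurately explicit profiles can locate the front when $|c|$ is large.

\end{document}
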